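\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diam}{diam}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{section}

\title{The structure of equicontinuous foliated spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section*{Introduction}

The subject of this paper goes back to E.~Ghys
\cite[Appendix~E]{Molino}, who proposed to regard equicontinuous
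foliated spaces as ``qualitative Riemannian foliations'' and to develop
their theory in parallel with that of P.~Molino. For group actions, the
relation between the two notions is classical. An equicontinuous group
of homeomorphisms of a compact metric space has compact closure, and so,
by the Peter--Weyl theorem, its action embeds in a countable product of
orthogonal actions on spheres. A foliated space provides no such compact
group. Even its holonomy pseudogroup need not come from a group action,
and the leaves carry information that the pseudogroup does not record.

It will be shown that the analogous statement holds nevertheless.
\emph{A compact foliated space of class $C^1$ is equicontinuous if and
only if each leaf has a compact saturated neighborhood that embeds, as a
saturated set, in an inverse limit of smooth Riemannian foliations of
closed manifolds} (Theorem~\ref{t:main}). The terms of the limit are
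fiber products of sphere bundles over one Riemannian foliation with
dense leaves. The foliated space need not be minimal, its transversals
may have infinite dimension and need not be locally connected, and its
holonomy need not be quasi-analytic. In the minimal case the embedding
can be made surjective: \emph{the minimal equicontinuous compact
foliated spaces of class $C^1$ are exactly the inverse limits of
Riemannian foliations with dense leaves on closed manifolds}
(Theorem~\ref{t:minimal}).

For an equicontinuous foliation of a closed manifold, minimal or not,
the Hilbert--Smith conjecture, of which a proof has recently been posted
\cite{OpenAI}, reduces the limit to a single term
(Corollary~\ref{c:manifolds}). No other result of the paper depends on
that conjecture. One might hope that such a foliation is itself
topologically conjugate to a Riemannian one. This is false: there is a
$C^\infty$ equicontinuous flow on a closed $6$-manifold with a wildly
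embedded leaf closure (Theorem~\ref{t:example}). So embeddings cannot be
replaced by conjugacies, even for smooth foliations.

The proof has a transverse part and a leafwise part. Without
quasi-analyticity, a holonomy transformation is not determined by its
germ, and these transformations do not form a local group in any evident
way. Families of parallel homotopy classes of leafwise paths are used
instead. They do form a local group, which is given a precompact
topology by measuring the displacements of all iterated conjugates of an
element. The solution of Hilbert's fifth problem then applies to its
completion, and leads to a linear model of the transversal. In the
leafwise part, the flow boxes along a leaf closure are corrected until
they descend to a closed manifold, over which the linear model can be
spread.

The foundations of the subject were laid by J.A.~\'Alvarez L\'opez and
A.~Candel \cite{AC1}. In \cite{AC2} they brought in local groups and
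Hilbert's fifth problem, and characterized Riemannian foliations with
dense leaves by conditions that include finite dimension, local
connectedness and quasi-analyticity. \'Alvarez L\'opez and M.F.~Moreira
Galicia \cite{AM} extended Molino's description to minimal
equicontinuous foliated spaces whose holonomy has a strongly
quasi-analytic closure, a condition that fails for the wild solenoids of
\cite{HL}. When the transversals are totally disconnected,
Theorem~\ref{t:minimal} is due to A.~Clark and S.~Hurder \cite{CH}.
Under the hypotheses of \cite{AM}, it was proposed as an open problem by
\'Alvarez L\'opez and R.~Barral Lij\'o \cite{AB}, following a question
of Hurder. The model obtained here around a leaf closure is the
counterpart of A.~Haefliger's model for Riemannian foliations
\cite{Haefliger}.

\section{Foliated spaces}\label{s:foliated}

This section fixes the terminology and proves the easy half of the main
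theorem. For flow boxes, defining cocycles and holonomy, see \cite{AC1}
and \cite{CC}.

Throughout the paper, $X$ is a compact metrizable foliated space with
leaves of dimension $n$, and $d$ is a metric on $X$. Differentiability
always refers to the leaf direction: a map on $X$ is $C^1$ when it is
continuous and has continuous leafwise derivatives. A path is
\emph{leafwise} if it is continuous for the leaf topology. Homotopies of
such paths are understood to be leafwise and to fix the end points. We
write $c*c'$ for $c$ followed by $c'$, and
$d(c,c')=\max_td(c(t),c'(t))$. A leafwise path $c'$ with
$d(c,c')<\epsilon$ is called an \emph{$\epsilon$-shadow} of $c$.

\begin{defn}\label{d:equicontinuous}
The foliated space $X$ is \emph{equicontinuous} if, for every
$\epsilon>0$, there is some $\delta>0$ such that every leafwise path $c$
has an $\epsilon$-shadow starting at any given point $y$ with
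$d(y,c(0))<\delta$.
\end{defn}

In \cite[Sections~8 and~17]{AC1}, $X$ is called strongly equicontinuous
when its holonomy pseudogroup is generated by a symmetric family $S$
that is closed under composition and uniformly equicontinuous. This does
not depend on the defining cocycle, and it holds for Riemannian
foliations of closed manifolds.

\begin{lemma}\label{l:definitions}
$X$ is equicontinuous if and only if it is strongly equicontinuous.
\end{lemma}

\begin{proof}
Take a finite defining cocycle, with transition maps $h_{ij}$, which is
a shrinking of another one, with transition maps $\tilde h_{ij}$. Regard
the transversals as subsets of $X$. Only relatively compact parts of
them are involved, so distances can be measured with $d$. Consider the
following condition.
\begin{itemize}
\item[($*$)] For every $\epsilon>0$ there is some $\delta>0$ with this
property: if a composite of maps $h_{ij}$ is defined at $z$, and $z'$ is
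a point of the same enlarged transversal with $d(z,z')<\delta$, then the
corresponding composite $\tilde h$ of maps $\tilde h_{ij}$ is defined at
$z'$, and $d(\tilde h(z),\tilde h(z'))<\epsilon$.
\end{itemize}
If ($*$) holds, the composites of the $h_{ij}$ form a family $S$ as
above. Conversely, let $S$ be such a family for the larger cocycle; it
may be taken to be closed under restriction. By compactness, there is
some $r>0$ such that $S$ contains the restriction of $\tilde h_{ij}$ to
the $r$-ball around any point of $\dom h_{ij}$. For $\epsilon\le r$,
condition ($*$) follows by induction on the length, as in
\cite[Proposition~8.9]{AC1}: each partial composite of these
restrictions is in $S$, and so it sends $z'$ into the domain of the next
factor.

It remains to compare ($*$) with Definition~\ref{d:equicontinuous}.
Cover a leafwise path $c$ by a chain of plaques of the smaller cocycle.
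Condition ($*$) gives a uniformly close chain of enlarged plaques
starting at any point near $c(0)$. A shadow is obtained by copying the
leaf coordinates of $c$ into that chain, and closing the small jumps
with segments in plaques. Conversely, a sufficiently close shadow of $c$
runs through the same enlarged flow boxes in the same order, which
gives~($*$).
\end{proof}

\begin{lemma}[{cf.\ \cite[Section~11]{AC1}}]\label{l:closures}
If $X$ is equicontinuous, then every leaf closure $Y$ is minimal and has
a base of compact saturated neighborhoods.
\end{lemma}

\begin{proof}
A leafwise path that starts $\delta$-close to $Y$ has an
$\epsilon$-shadow in $Y$. So the leaves that meet the
$\delta$-neighborhood of $Y$ stay in its $\epsilon$-neighborhood, and
the closure of their union is a compact saturated neighborhood of $Y$.
Applied to a leaf closure $Y'\subset Y$, this shows that a dense leaf of
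$Y$ lies in every neighborhood of $Y'$. Hence $Y'=Y$.
\end{proof}

A \emph{leafwise local diffeomorphism} between foliated spaces of class
$C^1$ is a $C^1$ map that locally sends plaques to plaques and has
invertible leafwise differential. If its source is compact, it maps each
leaf onto a leaf by a covering, since a pulled back leafwise metric is
complete. An \emph{embedding} of a compact foliated space is an
injective leafwise local diffeomorphism; its image is closed and
saturated. A surjective embedding is an \emph{isomorphism}.

\begin{defn}
A \emph{Riemannian tower} is a sequence
$M_0\leftarrow M_1\leftarrow\cdots$ of closed $C^\infty$ manifolds with
$C^\infty$ Riemannian foliations, whose bonding maps are $C^\infty$
fiber bundles and leafwise local diffeomorphisms.
\end{defn}

The inverse limit $M_\infty$ of a Riemannian tower is a compact foliated
space. Indeed, if $B\times T$ is a flow box of $M_0$, lifting its
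plaques identifies its preimage in each $M_j$, and therefore in
$M_\infty$, with the product of $B$ and the preimage of $T$. Each leaf
of $M_\infty$ covers a leaf of each $M_j$. In particular, $M_\infty$ is
minimal if every $M_j$ has dense leaves.

\begin{lemma}\label{l:tower}
Every closed saturated subset of $M_\infty$ is equicontinuous.
\end{lemma}

\begin{proof}
Given $\epsilon$, choose $j$ and $\epsilon'$ so that two points of
$M_\infty$ are $\epsilon$-close whenever their projections to $M_j$ are
$\epsilon'$-close. Project a leafwise path to $M_j$, take an
$\epsilon'$-shadow there, and lift it from the given initial point.
\end{proof}

\section{An example of a non-Riemannian equicontinuous flow}
\label{s:example}

The example of this section explains the form of the main theorem, and
is not used in its proof. It combines the shrinking method of R.H.~Bing
\cite{Bing} with the approximation by conjugation method of D.V.~Anosov
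and A.B.~Katok \cite{AK}.

Let $\alpha\subset S^4$ be an arc whose complement is not simply
connected \cite{Blankinship}, and let $Q=S^4/\alpha$ be obtained by
collapsing it to a point. Let $P=S^4\times S^1$, and let
$\pi:P\to Q\times S^1$ be the quotient map. On both spaces, $R_\tau$
denotes the rotation of $S^1=\R/\Z$ by $\tau$, and $d$ denotes a product
metric. The following results will be used.
\begin{itemize}
\item $Q\times S^1$ is a closed topological $5$-manifold, because the
quotient of $\R^4$ by an arc becomes $\R^5$ after multiplication by $\R$
\cite{AndrewsCurtis}.
\item A cell-like map between closed $5$-manifolds, such as $\pi$, is a
uniform limit of homeomorphisms \cite{Siebenmann}.
\item A homeomorphism of a closed manifold that is close enough to the
identity is isotopic to it \cite{EK}.
\item A homeomorphism of a closed smooth $5$-manifold that is isotopic
to the identity is a uniform limit of diffeomorphisms \cite{Muller}.
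\end{itemize}

\begin{lemma}\label{l:shrink}
For every integer $m\ge1$ and every $\epsilon>0$, there is a $C^\infty$
diffeomorphism $h$ of $P$, commuting with $R_{1/m}$, such that
$d(\pi h,\pi)<\epsilon$ and $\diam h(\pi^{-1}(w))<\epsilon$ for all $w$.
\end{lemma}

\begin{proof}
Let $m=1$ first. Take homeomorphisms $\pi_i\to\pi$, and let
$h=\pi_i^{-1}\pi_j$. Then $d(\pi h,\pi)\le d(\pi,\pi_i)+d(\pi_j,\pi)$.
For fixed $i$, the sets $h(\pi^{-1}(w))$ become uniformly small as
$j\to\infty$. For large $i$ and $j$, the map $h$ is isotopic to the
identity, since it is conjugate to $\pi_j\pi_i^{-1}$. So it can be
replaced by a nearby diffeomorphism.

Write this diffeomorphism as
$(s,\theta)\mapsto(u(s,\theta),\theta+v(s,\theta))$, with $v$ real
valued and small. For general $m$, use its lift
$(s,\theta)\mapsto(u(s,m\theta),\theta+v(s,m\theta)/m)$.
\end{proof}

\begin{theorem}\label{t:example}
There is an equicontinuous $C^\infty$ foliation of dimension one on a
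closed $6$-manifold that is not topologically conjugate to any
Riemannian foliation.
\end{theorem}

\begin{proof}
We construct diffeomorphisms $\Phi_j$ of $P$ and rational numbers
$\tau_j$ such that, with $f_j=\Phi_jR_{\tau_j}\Phi_j^{-1}$:
\begin{itemize}
\item[(1)] $\diam\Phi_j(\pi^{-1}(w))<2^{-j}$ for all $w$;
\item[(2)] $d(\Phi_{j+1},\Phi_j)<2^{-j}$ and
$d(\pi\Phi_{j+1}^{-1},\pi\Phi_j^{-1})<2^{-j}$; and
\item[(3)] $f_{j+1}$ is $2^{-j}$-close to $f_j$ for a complete metric on
the group of $C^\infty$ diffeomorphisms of $P$.
\end{itemize}
Lemma~\ref{l:shrink} provides $\Phi_1$; let $\tau_1=0$. Suppose that
$\Phi_j$ and $\tau_j$ are given. By~(1) and compactness,
$d(\Phi_j(x),\Phi_j(x'))<2^{-j}$ whenever $\pi(x)$ and $\pi(x')$ are
close enough. Thus $\Phi_{j+1}=\Phi_jh$ satisfies (1) and (2) if $h$ is
given by Lemma~\ref{l:shrink}, with $\epsilon$ small and $m$ the
denominator of $\tau_j$. Since $\Phi_{j+1}R_{\tau_j}\Phi_{j+1}^{-1}=f_j$,
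condition~(3) holds for every $\tau_{j+1}$ close enough to $\tau_j$.
Choose these numbers in the interiors of nested closed intervals that
successively omit all rationals. Then they converge to an irrational
number $\tau$.

Let $\Phi=\lim\Phi_j$, $\psi=\lim\pi\Phi_j^{-1}$ and $f=\lim f_j$. The
map $\Phi$ is onto, it is constant on the fibers of $\pi$, and
$\psi\Phi=\pi$. Hence $\psi:P\to Q\times S^1$ is a homeomorphism. From
$f\Phi=\Phi R_\tau$ we get $\psi f=R_\tau\psi$. So the suspension flow of
the $C^\infty$ diffeomorphism $f$ is topologically conjugate to the flow
on $Q\times\mathbb T^2$ given by an irrational linear flow on the torus.
The latter flow is isometric, and thus its orbit foliation is
equicontinuous.

The leaf closure $\{\alpha\}\times\mathbb T^2$ has complement
$(S^4\setminus\alpha)\times\mathbb T^2$. The inclusion of this
complement in $Q\times\mathbb T^2$ factors through
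$S^4\times\mathbb T^2$, so it is not injective on fundamental groups. In
a Riemannian foliation, this leaf closure would be a smooth submanifold
\cite{Molino} of codimension four, and its removal would not change the
fundamental group.
\end{proof}

\section{Parallel leafwise paths}\label{s:sheets}

In Sections~\ref{s:sheets}--\ref{s:base}, $X$ is equicontinuous. Fix a
point $o\in X$, and let $Y$ be the closure of its leaf. Fix also a flow
box $U\cong\R^n\times T$ whose transversal $T\equiv\{0\}\times T$
contains $o$, and let $T(s)=\{x\in T\mid d(o,x)<s\}$.

\begin{lemma}\label{l:unique}
There is some $\epsilon_0>0$ such that $U$ contains the closed
$4\epsilon_0$-ball around $o$, and the following holds. If two leafwise
paths $c,c'$ start at the same point, end in $T(4\epsilon_0)$, and
satisfy $d(c,c')<4\epsilon_0$, then they have the same end point and are
homotopic.
\end{lemma}

\begin{proof}
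Take a finite defining cocycle $\{V_j\}$, so that a plaque of $V_j$
meets at most one plaque of $V_l$. Take it so fine that the union of any
two intersecting members lies in a flow box, and that the members which
meet some fixed neighborhood of $o$ lie in $U$. For small $\epsilon_0$,
the interval $[0,1]$ can be subdivided so that, on each piece, both
paths lie in a common $V_j$. By induction, on the $s$th piece they lie
in a common plaque $P_s$. The last of these plaques lies in a plaque of
$U$, which meets $T$ only once; so $c(1)=c'(1)$. Join the two paths
inside $P_s$ at the end of the $s$th piece. This divides the loop formed
by $c$ and $c'$ into loops contained in the sets $P_s\cup P_{s+1}$, each
of which lies in a contractible plaque.
\end{proof}

The end of a shadow can be slid along a plaque of $U$. So, for every
$\epsilon>0$, there is some $\delta(\epsilon)>0$ such that every
leafwise path $c$ ending in $T(2\epsilon_0)$ has an $\epsilon$-shadow
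that ends in $T$ and starts at any given point $\delta(\epsilon)$-close
to $c(0)$. Fix $0<\rho<\min\{\epsilon_0,\delta(\epsilon_0)/2\}$, and let
$V=T(\rho)$. After rescaling $d$, we may assume that $\rho=1$.

Let $e$ be a leafwise path from $V$ to $T(2\epsilon_0)$, and let
$y\in V$. By Lemma~\ref{l:unique}, all $2\epsilon_0$-shadows of $e$ from
$y$ to $T$ lie in one homotopy class $\tau_y(e)$. This class contains an
$\epsilon_0$-shadow. If $e'$ has the same end points as $e$ and
$d(e,e')<\epsilon_0$, then an $\epsilon_0$-shadow of $e$ is a
$2\epsilon_0$-shadow of $e'$, and so $\tau_y(e')=\tau_y(e)$. Therefore
$\tau_y(e)$ depends only on the homotopy class of $e$.

\begin{defn}
The \emph{sheet} of a leafwise path $c$ with both end points in $V$ is
the family $a=(a_y)_{y\in V}$ of homotopy classes $a_y=\tau_y(c)$. The
end point of $a_y$, which lies in $T(2\epsilon_0)$, is denoted by $ay$.
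The sheet of the constant paths is denoted by $1$.
\end{defn}

\begin{lemma}\label{l:sheets}
Let $a,b$ be sheets and $x\in V$.
\begin{itemize}
\item[(1)] $a_y=\tau_y(a_x)$ for all $y\in V$. Thus $a$ is determined by
$a_x$.
\item[(2)] If $bx$ and $a(bx)$ are in $V$, then the sheet $e$ of
$b_x*a_{bx}$ satisfies $e_y=b_y*a_{by}$ whenever $y,by\in V$.
\item[(3)] There is a unique sheet $a^{-1}$ such that $(a^{-1})_{ay}$ is
the reverse of $a_y$ whenever $y,ay\in V$.
\item[(4)] The maps $V\to T$, $y\mapsto ay$, are uniformly
equicontinuous as $a$ runs over all sheets.
\end{itemize}
\end{lemma}

\begin{proof}
Let $a$ be the sheet of $c$. Two $\epsilon_0$-shadows of $c$ are
$2\epsilon_0$-shadows of each other, which gives~(1). For~(2), choose
representatives of $b_x$ and $a_{bx}$. By~(1), they have
$\epsilon_0$-shadows in $b_y$ and $a_{by}$, and the concatenation of
these shadows is an $\epsilon_0$-shadow of the concatenation. For~(3),
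take the sheet of the reverse of $c$, and reverse the shadows. Finally,
if $d(x,y)<\delta(\epsilon)$ with $\epsilon\le\epsilon_0$, then, by~(1),
$a_y$ contains an $\epsilon$-shadow of a representative of $a_x$. So
$d(ax,ay)<\epsilon$.
\end{proof}

An invariant metric is obtained by collapsing the complement of $V$. Let
$u(x)=\max\{0,1-d(o,x)\}$. Since $u$ is $1$-Lipschitz,
$$
d'(x,y)=\min\{d(x,y),u(x)+u(y)\}
$$
is a pseudometric on $T$. It vanishes on pairs of points outside $V$, it
is a metric locally equal to $d$ on $V$, and
$d'(o,x)=\min\{d(o,x),1\}$. For $x,y\in V$, set
$$
D(x,y)=\sup_ad'(ax,ay)\;,\qquad|x|=D(o,x)\;,
$$
where $a$ runs over all sheets.

\begin{lemma}\label{l:metric}
$D$ is a metric inducing the topology of $V$, and the sets
$\{|x|\le s\}$ are compact for $s<1$. Let $b$ be a sheet, and let
$x,y,bx\in V$. If $|bx|+D(x,y)<1$, then $by\in V$. If $by\in V$, then
$D(bx,by)=D(x,y)$.
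\end{lemma}

\begin{proof}
We have $D\ge d'$, and $D$ is continuous by Lemma~\ref{l:sheets}(4).
This gives the first assertion. The second follows from
$d'(o,by)\le|bx|+D(x,y)$. For the third, let $a$ be a sheet. Then
$d'(a(bx),a(by))=0$ unless one of these two points is in $V$. In that
case they are $ex$ and $ey$ for some sheet $e$, by
Lemma~\ref{l:sheets}(2). So $D(bx,by)\le D(x,y)$, and the reverse
inequality is obtained with $b^{-1}$.
\end{proof}

\section{The local group of a transversal}\label{s:group}

The sheets will now be completed to a locally compact local group. Its
action on the transversal is not required to be effective, and this is
why no quasi-analyticity is needed. The way in which conjugation is made
continuous is akin to the construction of locally compact models of
approximate groups in \cite{BGT}.

\begin{prop}\label{p:group}
After rescaling $D$, there is a metrizable space $G$, with a continuous
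function $|\cdot|:G\to[0,1)$, such that the following holds, where
$Z=\{z\in V\mid|z|<1\}$, $Z(s)=\{z\mid|z|<s\}$ and
$G(s)=\{g\mid|g|<s\}$.
\begin{itemize}
\item[(1)] The sets $\{|g|\le s\}$ and $\{|z|\le s\}$ are compact for
$s<1$.
\item[(2)] $G$ has a unit, a continuous inversion, and a continuous
product $gg'$ defined for $|g|+|g'|<1$. Moreover $|1|=0$,
$|g^{-1}|=|g|$ and $|gg'|\le|g|+|g'|$.
\item[(3)] There is a continuous action $gz\in Z$, defined for
$|g|+|z|<1$, which preserves $D$. Moreover $|go|=|g|$ and $Go=Y\cap Z$.
\item[(4)] Each leafwise path $c$ with end points in $Z(1/4)$ determines
an element $g_c\in G(1/2)$ with $g_c\,c(0)=c(1)$. It depends only on the
homotopy class of $c$, it is locally constant for the uniform distance
on such paths, and $g_{c*c'}=g_{c'}g_c$.
\end{itemize}
The laws of groups and of actions hold for all expressions in which the
values of $|\cdot|$ on the letters have sum less than $1$.
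\end{prop}

\begin{proof}
The rescaling will be made at the end. Let $\Lambda$ be the set of
sheets $a$ with $ao\in V$ and $|a|:=|ao|<1$, and let
$\Lambda(s)=\{a\in\Lambda\mid|a|<s\}$. By Lemma~\ref{l:metric}, if $a$
is a sheet and $x,ax\in V$ satisfy $|x|+|ax|<1$, then $a\in\Lambda$ and
\begin{equation}\label{e:size}
|a|\le|x|+|ax|\;.
\end{equation}
In particular, $\Lambda$ is stable under inversion, and $|a^{-1}|=|a|$.
Similarly, $ay\in V$ and $|ay|\le|a|+|y|$ if $|a|+|y|<1$. For
$|a|+|b|<1$, let $ab$ be the sheet of $b_o*a_{bo}$. Then
$|ab|\le|a|+|b|$. By Lemma~\ref{l:sheets}, we have $(ab)y=a(by)$ and
$a^{-1}a=aa^{-1}=1$, and both $(ab)e$ and $a(be)$ are the sheet of
$e_o*b_{eo}*a_{b(eo)}$, provided that the sizes of the letters have sum
less than $1$.

Let $\eta=1/20$; all computations below respect this proviso. Define
functions $\lambda_k:\Lambda\to[0,\eta]$ by $\lambda_k(a)=\eta$ if
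$|a|\ge\eta$, and otherwise by
$$
\lambda_0(a)=\min\Bigl\{\eta,\sup_{|y|\le\eta}D(y,ay)\Bigr\}\;,\qquad
\lambda_{k+1}(a)=\sup_{g\in\Lambda(\eta)}\lambda_k(gag^{-1})\;.
$$
Then $\lambda_{k+1}(a)\ge\lambda_k(a)\ge\min\{|a|,\eta\}$. Moreover
$\lambda_k(1)=0$, $\lambda_k(a^{-1})=\lambda_k(a)$, and
$\lambda_k(ab)\le\lambda_k(a)+\lambda_k(b)$. Indeed, the last inequality
is trivial unless $|a|+|b|<\eta$, and then it follows from the
invariance of $D$ and induction on $k$. So $\lambda_k(a^{-1}b)$ is a
pseudometric on $\Lambda(3\eta)$.

\begin{claim}\label{cl:bounded}
$\Lambda(\eta)$ is totally bounded for each of these pseudometrics.
\end{claim}

For $k=0$ this is the Arzel\`a--Ascoli theorem, since the elements of
$\Lambda(\eta)$ map $\{|y|\le\eta\}$ isometrically into the compact set
$\{|y|\le2\eta\}$. Assume the claim for $k$. We have
$|b^{-1}a|=D(ao,bo)$, and $\{|y|\le3\eta\}$ is compact. So
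$\Lambda(3\eta)$ is covered by finitely many left translates of
$\Lambda(\eta)$, and it is also totally bounded for $\lambda_k$. Given
$\epsilon>0$, choose $g_1,\dots,g_m\in\Lambda(\eta)$ so that every
$g\in\Lambda(\eta)$ satisfies $\lambda_k(gg_i^{-1})<\epsilon$ for some
$i$. The conjugates $g_iag_i^{-1}$ of elements $a\in\Lambda(\eta)$ lie in
$\Lambda(3\eta)$. Hence $\Lambda(\eta)$ has a finite partition such
that, for $a,b$ in the same part, $|a^{-1}b|<\eta$ and
$\lambda_k(g_ia^{-1}bg_i^{-1})<\epsilon$ for all $i$. The identity
$$
ga^{-1}bg^{-1}=(gg_i^{-1})\,(g_ia^{-1}bg_i^{-1})\,(gg_i^{-1})^{-1}
$$
then gives $\lambda_{k+1}(a^{-1}b)\le3\epsilon$. This proves
Claim~\ref{cl:bounded}.

Let $\norm{a}=\sum_{k\ge0}2^{-k}\lambda_k(a)$. By
Claim~\ref{cl:bounded}, the Hausdorff completion of $\Lambda(\eta)$ for
the pseudometric $\norm{a^{-1}b}$ is compact. For $g\in\Lambda(\eta)$ we
have $\lambda_k(gag^{-1})\le\lambda_{k+1}(a)$, and so
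$\norm{gag^{-1}}\le2\norm{a}$. Thus, for $a,a',b,b'\in\Lambda(\eta)$ and
$|y|\le\eta$,
\begin{gather*}
\norm{(ab)^{-1}a'b'}\le2\norm{a^{-1}a'}+\norm{b^{-1}b'}\;,\qquad
\norm{ab^{-1}}\le2\norm{a^{-1}b}\;,\\
\min\{\eta,D(ay,by)\}\le\norm{a^{-1}b}\;.
\end{gather*}
Therefore the function $|\cdot|$, the inversion, the action, and the
product of pairs with $|a|+|b|<\eta$ extend continuously to the
completion. Let $G$ be its open subset $\{|g|<\eta\}$, and divide $D$ by
$\eta$.

Properties (1)--(3) hold by continuity, except for the equality
$Go=Y\cap Z$. To prove it, note that the points $ao$ given by the sheets
used above are exactly the points of $Z$ on the leaf of $o$. They are
dense in $Y\cap Z$ and in $Go$, and both of these sets are closed in
$Z$, the second one by~(1). For~(4), let $g_c$ be the image in $G$ of
the sheet of $c$, and use \eqref{e:size} and Lemma~\ref{l:sheets}.
\end{proof}

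Observe that Proposition~\ref{p:group} remains true if $G$ and $Z$ are
replaced by $G(r)$ and $Z(r)$, and $D$ is divided by $r$. Observe also
that the stabilizer $K=\{g\in G\mid|g|=0\}$ of $o$ is a compact group.

\section{Linearization of the transversal}\label{s:linear}

Two forms of the solution of Hilbert's fifth problem are needed. By
L.~van den Dries and I.~Goldbring \cite{DG}, every locally compact local
group is locally isomorphic to a topological group. By A.~Gleason and
H.~Yamabe (see \cite{MZ}), every locally compact group has an open
subgroup with arbitrarily small compact normal subgroups whose quotients
are Lie groups, and a locally compact group without small subgroups is a
Lie group. These results only describe $G$ near $1$. The next lemma
extends the description to a neighborhood of $K$.

\begin{lemma}\label{l:normal}
After replacing $G$ by some $G(r)$ and rescaling, there is a decreasing
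sequence of compact subgroups $C_k\subset G(1/100)$ such that:
\begin{itemize}
\item[(1)] every neighborhood of $1$ contains some $C_k$;
\item[(2)] $gC_kg^{-1}=C_k$ for all $g\in G(1/3)$; and
\item[(3)] a neighborhood of $C_1$ in $G$ is identified, together with
its products, with an open subset of a locally compact group in which
each $C_k$ is normal and has a Lie quotient $L_k$.
\end{itemize}
\end{lemma}

\begin{proof}
Identify a neighborhood of $1$ in $G(1/4)$ with a neighborhood of $1$ in
a locally compact group $G'$. After passing to an open subgroup, $G'$
has a decreasing sequence of compact normal subgroups $C'_k$ that
satisfies (1) and has Lie quotients. Let $O$ be a symmetric open
neighborhood of $1$ such that $O^3$ lies in the identified region. Since
$K$ is compact, $O_1=\bigcap_{\kappa\in K}\kappa O\kappa^{-1}$ is an
open neighborhood of $1$. We may assume that $C'_1\subset O_1$.

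The normalizer of $C'_k$ in $K$ is open, so $C'_k$ has finitely many
conjugates under $K$. Each conjugate is normalized by $O_1$, and has a
neighborhood in which it is the largest subgroup, because both
properties hold for $C'_k$. Then they also hold for the intersection
$C_k$ of these conjugates. So $C_k$ is normal in the open subgroup of
$G'$ generated by $O_1$, and the quotient has no small subgroups. This
gives~(3). All $C_k$ are normalized by the neighborhood $O_1K$ of $K$,
which contains some $G(r)$ by Proposition~\ref{p:group}(1). Restrict to
$G(r)$, rescale, and discard finitely many terms.
\end{proof}

The sets $H_k=KC_k$ are compact subgroups contained in $G(1/100)$. Let
$$
\Omega=G(1/10)\,H_1\;,\qquad N_k=\Omega/H_k\;.
$$
The open set $\Omega$ is stable under right multiplication by every
$H_k$. For a left $H_k$-space $S$, let $\Omega\times_{H_k}S$ be the
quotient of $\Omega\times S$ by $(gh,s)\sim(g,hs)$. Each $g\in G(1/2)$
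defines, by left translation, a homeomorphism between open subsets of
$\Omega\times_{H_k}S$, and in particular between open subsets of $N_k$.

\begin{lemma}\label{l:smooth}
Let $S$ be a closed Riemannian manifold on which $H_k$ acts continuously
by isometries. Then $\Omega\times_{H_k}S$ is a $C^\infty$ manifold, with
a Riemannian metric preserved by left translations, and it is a smooth
bundle over $N_k$ with fiber $S$. An equivariant smooth bundle $S'\to S$
induces a smooth bundle $\Omega\times_{H_k}S'\to\Omega\times_{H_k}S$.
The projections $N_{k+1}\to N_k$ are smooth.
\end{lemma}

\begin{proof}
The isometry group of $S$ has no small subgroups, so $C_l$ acts
trivially on $S$ for some $l\ge k$. Let $P_l=\Omega/C_l$. The maps
$\ell\mapsto g\ell$, with $g\in\Omega$ and $\ell$ near $1$ in $L_l$, are
local parametrizations of $P_l$, and their transition maps are left
translations of $L_l$. So a left invariant metric on $L_l$ makes $P_l$ a
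Riemannian manifold on which left translations are isometries.

The compact group $H_k/C_l$ has no small subgroups, so it is a Lie
group. It acts freely on $P_l$ on the right. This action is smooth
because continuous local homomorphisms of Lie groups are smooth. Indeed,
a fixed $h$ acts by $g\ell\mapsto gh(h^{-1}\ell h)$, and the elements
near $1$ act through a local homomorphism $H_k/C_l\to L_l$. Average the
metric under this action, which commutes with left translations. Then
$\Omega\times_{H_k}S$ is the quotient of $P_l\times S$ by a free
isometric action of a compact Lie group, and we give it the quotient
metric. Its smooth structure is independent of $l$ because the maps
$P_{l+1}\to P_l$ are submersions. All the assertions follow from this
description.
\end{proof}

The orbit map $G\to Y\cap Z$ is proper and onto, and its fibers in
$\Omega$ are the cosets $gK$. So it identifies $\Omega/K$ with the open
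subset $\Omega o$ of $Y\cap Z$, which contains $Y\cap Z(1/10)$. Define
$$
\sigma_k:\Omega o\to N_k\;,\qquad\sigma_k(go)=gH_k\;.
$$
These maps are continuous, open, proper and equivariant, and the
diameters of their fibers tend uniformly to zero as $k\to\infty$.

The following is a slice theorem. Let $\Delta(z)=D(z,Y\cap Z)$ and
$$
Z_\delta=\{z\in Z\mid|z|\le1/20,\ \Delta(z)\le\delta\}\;.
$$
A map $f$ on $Z_\delta$ is called equivariant if $f(gz)=gf(z)$ whenever
$z,gz\in Z_\delta$.

\begin{prop}\label{p:slice}
Fix $k$, and write $H=H_k$ and $N=N_k$. For small $\delta>0$, the
restriction of $\sigma_k$ to $Y\cap Z_\delta$ has a continuous
equivariant extension $\sigma:Z_\delta\to N$. The set
$F=\sigma^{-1}(1H)$ is compact and $H$-invariant, and there is a
continuous equivariant injection
$$
\iota:Z_\delta\to\Omega\times_HF
$$
whose projection to $N$ is $\sigma$.
\end{prop}

\begin{proof}
Each $\nu=gH\in N$ determines a compact set $\nu o=gHo\subset Z$. For
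$z\in Z_\delta\setminus Y$, let $\mu_z$ be the measure on $N$ whose
density with respect to the Riemannian volume is
$$
\nu\mapsto\max\{0,\,2\Delta(z)-D(z,\nu o)\}\;.
$$
Let $y\in Y\cap Z$ be a point nearest to $z$. The density is continuous
in $(z,\nu)$ and positive at $\sigma_k(y)$. Every point of its support
is $\sigma_k(y')$ for some $y'$ with $D(y,y')\le3\Delta(z)$. For small
$\delta$, all such points $y,y'$ lie in a fixed compact subset of
$\Omega o$, where $\sigma_k$ is uniformly continuous. So $\mu_z$ is
supported in a ball around $\sigma_k(y)$ whose radius tends uniformly to
zero with $\Delta(z)$. Hence, for small $\delta$, it has a Riemannian
center of mass $\sigma(z)$ in that ball \cite{Karcher}. This extends
$\sigma_k$ continuously. The extension is equivariant because the action
preserves $D$, $\Delta$ and the metric of $N$.

For $y\in Y\cap Z_\delta$ and $g\in\sigma(y)$, we have $D(y,go)<1/100$.
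By compactness, after decreasing $\delta$,
$$
|g^{-1}z|=D(z,go)<1/50\qquad\text{whenever $z\in Z_\delta$ and
$\sigma(z)=gH$}\;.
$$
In this situation $g^{-1}z\in Z_\delta$, and so $g^{-1}z\in F$ by
equivariance. The case $z\in F$ shows that $F$ is $H$-invariant. Set
$\iota(z)=[g,g^{-1}z]$. This map is well defined, injective and
equivariant. It is continuous because $\Omega\to N$ is proper.
\end{proof}

\section{The base manifold of a leaf closure}\label{s:base}

From now on, $X$ is of class $C^1$. In this section, one of the
manifolds $N_k$ is realized as the transverse model of a foliation of a
closed manifold.

By Lemma~\ref{l:closures}, every point of $Y$ can be joined to
$Z(1/100)$ by a leafwise path, and this path can be continued to nearby
points. So $Y$ is covered by finitely many flow boxes of $X$,
$$
(\xi_i,p_i):U_i\to\R^n\times Z_i\;,\qquad Z_i\subset Z(1/100)\
\text{open}\;,
$$
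each of which carries a continuous family of leafwise paths $c^i_x$ from
$x\in U_i$ to $p_i(x)$. For $x\in U_i\cap U_j$, let $g_{ji}(x)\in G$ be
the element determined by the reverse of $c^i_x$ followed by $c^j_x$. By
Proposition~\ref{p:group}(4), the maps $g_{ji}$ are locally constant,
and
\begin{equation}\label{e:cocycle}
p_j=g_{ji}\,p_i\;,\qquad g_{lj}\,g_{ji}=g_{li}\;.
\end{equation}

Let $Y_i=Y\cap U_i$, and consider the open maps
$$
\theta_{i,k}=(\xi_i,\sigma_kp_i):Y_i\to\R^n\times N_k\;.
$$
A function on an open subset of $Y_i$ is called \emph{$i$-tame} if,
locally, it is the composite of some $\theta_{i,k}$ with a $C^\infty$
function. Here $k$ can always be increased.

Suppose that $\xi_j$ is $i$-tame on an open subset of $Y_i\cap Y_j$.
Then each point of that subset has a neighborhood on which, for all
large $k$,
\begin{equation}\label{e:compatible}
\theta_{j,k}=\Psi\circ\theta_{i,k}\;,\qquad
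\Psi(v,\nu)=(\psi(v,\nu),g_{ji}\nu)\;,
\end{equation}
where $g_{ji}$ is constant and $\Psi$ is a $C^\infty$ diffeomorphism
between open subsets of $\R^n\times N_k$. For one $k$, this follows from
the inverse function theorem, because $\partial\psi/\partial v$ is
invertible. For larger $k$, the same neighborhood works, by pulling back
$\psi$. In particular, $i$-tame and $j$-tame functions are the same on
that subset, and we say that the two charts are \emph{compatible} there.

The proof of the next lemma follows the usual way of smoothing a $C^1$
atlas \cite[Chapter~2]{Hirsch}.

\begin{lemma}\label{l:atlas}
After a $C^1$ change of the leaf coordinates $\xi_i$ on the sets $Y_i$,
there are open sets $Y'_i\subset Y_i$ covering $Y$ such that the $i$th
and $j$th charts are compatible on $Y'_i\cap Y'_j$, for all $i,j$.
\end{lemma}

\begin{proof}
We first check an approximation property.

\begin{claim}\label{cl:dense}
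A $C^1$ function $f$ with compact support in $Y_j$ can be approximated,
in the $C^1$ norm, by $j$-tame functions supported in any given
neighborhood of $\supp f$.
\end{claim}

In coordinates, $z\mapsto f(\cdot,z)$ is a uniformly continuous map into
the compactly supported $C^1$ functions on $\R^n$. Take $k$ large and a
fine smooth partition of unity $\{\beta_s\}$ on $N_k$. Then the finitely
many sets $\sigma_k^{-1}(\supp\beta_s)$ that meet $p_j(\supp f)$ are
small. Choose a point $z_s$ in each of them, and let $f_s$ be a
mollification of $f(\cdot,z_s)$. The function
$\sum_s\beta_s(\sigma_k(z))\,f_s(v)$ is the required approximation, and
Claim~\ref{cl:dense} follows.

Now choose compact sets $A_i\subset Y_i$ that cover $Y$. Suppose that
the charts with index $j<i$ are pairwise compatible on open
neighborhoods $Y'_j$ of the sets $A_j$. Choose open neighborhoods $Y''_j$
of $A_j$, relatively compact in $Y'_j$ for $j<i$, and in $Y_i$ for
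$j=i$. There are $C^1$ functions $\rho_j$, $j<i$, with compact support
in $Y_i\cap Y'_j$, whose sum is $1$ on
$B=Y''_i\cap\bigcup_{j<i}Y''_j$. By Claim~\ref{cl:dense}, approximate
$\rho_j\xi_i$ by a $j$-tame map $f_j$ supported in a fixed compact
subset of $Y_i\cap Y'_j$. Set
$$
\xi'_i=\xi_i+\sum_{j<i}(f_j-\rho_j\xi_i)\;.
$$
If the approximations are close enough, the derivative of
$\xi'_i-\xi_i$ with respect to $\xi_i$ has norm less than $1/2$. Then
$\xi'_i$ maps each plaque diffeomorphically onto $\R^n$, and
$(\xi'_i,p_i)$ is again a $C^1$ chart on $Y_i$.

On $B$ we have $\xi'_i=\sum_jf_j$. For $l<i$, each $f_j$ is $l$-tame on
$Y'_l$: it is so on $Y'_l\cap Y'_j$ by compatibility, and it vanishes
near all other points of $Y'_l$. So the first $i$ charts are pairwise
compatible on the sets $Y''_j$, which completes the induction.
\end{proof}

\begin{prop}\label{p:base}
For large $k$, there are a closed $C^\infty$ manifold $M$, an open cover
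$\{O_i\}$ of $M$, submersions $t_i:O_i\to N_k$, and locally constant
maps $\gamma_{ji}:O_i\cap O_j\to G$ such that
$$
t_j=\gamma_{ji}\,t_i\;,\qquad\gamma_{lj}\,\gamma_{ji}=\gamma_{li}\;.
$$
The $t_i$ define a Riemannian foliation with dense leaves. Moreover,
there is a surjective leafwise local diffeomorphism $q:Y\to M$ such that
\begin{equation}\label{e:base}
q^{-1}(O_i)\subset U_i\;,\qquad t_i\circ q=\sigma_k\circ p_i\;,\qquad
\gamma_{ji}\circ q=g_{ji}\;,
\end{equation}
and $p_i$ maps $q^{-1}(m)$ bijectively onto $\sigma_k^{-1}(t_i(m))$ for
every $m\in O_i$.
\end{prop}

\begin{proof}
Use the charts of Lemma~\ref{l:atlas}. Choose compact sets
$A_i\subset\operatorname{int}A'_i\subset A'_i\subset Y'_i$ so that the
interiors of the $A_i$ cover $Y$. For $y\in A'_i$, let $[y]_i$ be the
fiber of $\theta_{i,k}$ through $y$. These fibers become uniformly small
as $k\to\infty$. So, by compactness, the following holds for large $k$:
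\begin{itemize}
\item $p_i([y]_i)$ is a whole fiber of $\sigma_k$ for all $y\in A'_i$;
\item $[y]_i\subset\operatorname{int}A'_i$ for all $y\in A_i$; and
\item for all $y\in A'_i\cap A'_j$, the set $[y]_i\cup[y]_j$ lies in an
open set where $g_{ji}$ is constant and \eqref{e:compatible} holds.
\end{itemize}
The last property gives $[y]_i=[y]_j$; denote this set by $[y]$. By the
second property, the sets $[y]$ form a partition of $Y$. The
corresponding equivalence relation is closed, since it is the union of
the compact sets
$$
\{(y,y')\in A_i\times A'_i\mid\theta_{i,k}(y)=\theta_{i,k}(y')\}\;.
$$
So the quotient space $M$ is compact and Hausdorff. Let $q:Y\to M$ be
the quotient map, and let $O_i=q(\operatorname{int}A_i)$. Since the maps
$\theta_{i,k}$ are continuous and open, $q$ is open, and $\theta_{i,k}$
induces a homeomorphism of $O_i$ onto an open subset of
$\R^n\times N_k$. By \eqref{e:compatible}, these homeomorphisms define a
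$C^\infty$ structure on $M$. Let $t_i$ be their second components. The
maps $g_{ji}$ are constant on the fibers of $q$ over $O_i\cap O_j$, and
so they induce the maps $\gamma_{ji}$. The foliation is Riemannian by
Lemma~\ref{l:smooth}, and its leaves are dense because those of $Y$ are.
\end{proof}

Fix such a $k$, and write $H=H_k$ and $N=N_k$. For a compact metrizable
$H$-space $S$, let $M(S)$ be obtained by gluing the spaces
$$
\{(m,e)\in O_i\times(\Omega\times_HS)\mid\text{$e$ lies over
$t_i(m)\in N$}\}
$$
with the maps $(m,e)\mapsto(m,\gamma_{ji}(m)e)$. It is a compact
foliated space, whose transverse coordinates are $(m,e)\mapsto e$. The
projection $M(S)\to M$ is a leafwise local diffeomorphism with fibers
homeomorphic to $S$. This construction is functorial in $S$, and it
preserves injections and inverse limits. Lemma~\ref{l:smooth} gives the
following.

\begin{cor}\label{c:associated}
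Let $S_0\leftarrow S_1\leftarrow\cdots$ be closed Riemannian manifolds
with isometric actions of $H$, whose bonding maps are equivariant smooth
bundles. Then the spaces $M(S_j)$ form a Riemannian tower with limit
$M(\varprojlim S_j)$.
\end{cor}

\section{Equicontinuous foliated spaces and Riemannian towers}
\label{s:main}

The transverse model of Section~\ref{s:linear} and the base manifold of
Section~\ref{s:base} can now be put together.

\begin{theorem}\label{t:main}
A compact foliated space $X$ of class $C^1$ is equicontinuous if and
only if every leaf has a compact saturated neighborhood that embeds in
the limit of a Riemannian tower. The tower can be chosen so that $M_0$
has dense leaves and $M_j$ is a fiber product of $j$ sphere bundles over
$M_0$.
\end{theorem}

\begin{proof}
Suppose that such neighborhoods exist. They are equicontinuous by
Lemma~\ref{l:tower}, and the interiors of finitely many of them cover
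$X$. Any two sufficiently close points lie in one of these, together
with their leaves. So $X$ is equicontinuous.

Conversely, let $X$ be equicontinuous, and take $o$ in the given leaf.
We keep the notation of the previous sections. In particular, $k$, $M$
and $q$ are given by Proposition~\ref{p:base}, and then $\sigma$, $F$
and $\iota$ are given by Proposition~\ref{p:slice}.

\begin{claim}\label{cl:extension}
After shrinking the cover $\{O_i\}$, the map $q$ extends to a leafwise
local diffeomorphism on a neighborhood of $Y$ in $X$ that satisfies
\eqref{e:base}, with $\sigma$ in place of $\sigma_k$.
\end{claim}

In the chart of $O_i$, we have $q=(\xi_i,\sigma p_i)$, where $\xi_i$ is
the modified leaf coordinate. Near any point of $q^{-1}(O_i)$, regard
$\xi_i$ as a continuous map from $Y\cap Z_i$ to the Banach space of
$C^1$ maps on a closed ball. By Dugundji's extension theorem, it extends
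to $Z_i$. The same formula then extends $q$ locally. In this way we get
finitely many open sets $W_\alpha\subset X$ that cover $Y$, and $C^1$
maps $q_\alpha$ with values in some $O_{i(\alpha)}$, defined near
$\overline{W_\alpha}$, that agree with $q$ on $Y$ and satisfy
$t_{i(\alpha)}q_\alpha=\sigma p_{i(\alpha)}$.

Let $y\in Y\cap\overline{W_\alpha}$, $i=i(\alpha)$ and $q(y)\in O_j$.
The maps $g_{ji}$ and $\gamma_{ji}$ have the same constant value $g$
near $y$ and $q(y)$, respectively. By \eqref{e:cocycle} and the
equivariance of $\sigma$,
\begin{equation}\label{e:plaque}
t_jq_\alpha=g\,t_iq_\alpha=g\,\sigma p_i=\sigma p_j\qquad
\text{near $y$}\;.
\end{equation}
By compactness, it follows that, for $x$ close enough to $Y$, the points
$q_\alpha(x)$ with $x\in W_\alpha$ lie in one small plaque of $M$. Fix a
Riemannian metric on $M$, and a $C^1$ partition of unity
$\{\rho_\alpha\}$ near $Y$ subordinate to $\{W_\alpha\}$. Define $q(x)$
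as the center of mass, in that plaque, of the points $q_\alpha(x)$ with
weights $\rho_\alpha(x)$. The center of mass depends smoothly on the
points, the weights and the plaque. So this extension is $C^1$, and it
sends plaques to plaques by \eqref{e:plaque}. Its leafwise differential
is invertible on $Y$, and hence near $Y$.

Finally, replace each $O_i$ by a relatively compact open subset, so that
they still cover $M$; this does not change the spaces $M(S)$. By
\eqref{e:plaque} and compactness, \eqref{e:base} then holds near $Y$.
This proves Claim~\ref{cl:extension}.

Define a map from a neighborhood of $Y$ to $M(F)$ by
$$
E(x)=(q(x),\iota(p_i(x)))\qquad\text{if $q(x)\in O_i$}\;.
$$
It is well defined by \eqref{e:cocycle}, Claim~\ref{cl:extension} and
the equivariance of $\iota$. It is a leafwise local diffeomorphism
because $q$ is one. It is locally injective: in a small flow box,
$\iota p_i$ separates the plaques, and $q$ is injective on each plaque.
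It is injective on $Y$ by the last assertion of
Proposition~\ref{p:base}. Since $Y$ is compact, $E$ is injective on a
neighborhood of $Y$. By Lemma~\ref{l:closures}, it restricts to an
embedding of a compact saturated neighborhood $W$ of $Y$.

By the Peter--Weyl theorem, the points of $F$ are separated by countably
many finite dimensional $H$-invariant spaces $V_1,V_2,\dots$ of real
continuous functions. Give each dual space $V_j^*$ an invariant inner
product. Evaluation maps $F$ equivariantly to $V_j^*$, and stereographic
projection embeds $V_j^*$ equivariantly in the unit sphere $\Sigma_j$ of
$V_j^*\oplus\R$. So $F$ embeds equivariantly in $\prod_j\Sigma_j$, and
we get embeddings
$$
W\longrightarrow M(F)\longrightarrow
\varprojlim_jM(\Sigma_1\times\dots\times\Sigma_j)\;.
$$
By Corollary~\ref{c:associated}, the last space is the limit of a
Riemannian tower of the stated form, with $M_0=M$.
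\end{proof}

\begin{theorem}\label{t:minimal}
A compact foliated space of class $C^1$ is minimal and equicontinuous if
and only if it is isomorphic to the limit of a Riemannian tower whose
terms have dense leaves. In particular, every leaf closure of an
equicontinuous compact foliated space of class $C^1$ is such a limit.
\end{theorem}

\begin{proof}
The ``if'' part was proved in Section~\ref{s:foliated}. Conversely, let
$X=Y$ be minimal and equicontinuous. Then $F=Ho$, and $E:X\to M(F)$ is
bijective by the last assertion of Proposition~\ref{p:base}. The image
$S_j$ of $F$ in $\Sigma_1\times\dots\times\Sigma_j$ is an orbit of a
compact group of isometries. So it is a closed submanifold, the
projections $S_{j+1}\to S_j$ are smooth bundles, and
$F=\varprojlim S_j$. By Corollary~\ref{c:associated}, $X$ is the limit
of the Riemannian tower formed by the manifolds $M(S_j)$. Their leaves
are dense because they are images of the leaves of $X$. The last
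assertion follows from Lemma~\ref{l:closures}.
\end{proof}

\begin{cor}\label{c:finite}
If, moreover, $X$ has finite topological dimension, then the bonding
maps can be taken to be finite coverings.
\end{cor}

\begin{proof}
A closed ball in $M_j$ can be lifted successively through all the
bundles of the tower, and so it embeds topologically in $X$. Thus
$\dim M_j\le\dim X$, and these dimensions are eventually constant.
\end{proof}

The Hilbert--Smith conjecture in dimension $m$ states that a locally
compact second countable group acting continuously and effectively on a
connected topological $m$-manifold is a Lie group. It is known for
$m\le3$ \cite{MZ,Pardon}, and a proof for all $m$ is given in the
preprint \cite{OpenAI}. It is kept here as an explicit hypothesis.

\begin{cor}\label{c:manifolds}
Assume the Hilbert--Smith conjecture in dimension $m$. Let $X$ be an
equicontinuous compact foliated space of class $C^1$ whose transversals
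are topological $m$-manifolds. Then every leaf has a compact saturated
neighborhood that embeds in a $C^\infty$ Riemannian foliation of a
closed manifold.
\end{cor}

\begin{proof}
The set $H\,Z(1/10)$ is an $H$-invariant $m$-manifold that contains the
compact invariant set $F$. Let $Z'$ be the union of its finitely many
components that meet $F$. An open subgroup of $H$ preserves each of
these components, and acts on each through a Lie group. So $H$ acts on
$Z'$ through a compact Lie group. Such an action on a manifold has only
finitely many orbit types on any compact set \cite[Chapter~VII]{Borel}.
By G.D.~Mostow's theorem \cite{Mostow}, a finite dimensional separable
metric space, with an action of a compact Lie group that has finitely
many orbit types, embeds equivariantly in a finite dimensional
orthogonal representation. So $F$ embeds equivariantly in a single
sphere $\Sigma$, and $W$ embeds in $M(\Sigma)$.
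\end{proof}

\begin{rems}
(i) In Corollary~\ref{c:manifolds}, the leaf closures of $X$ become leaf
closures of Riemannian foliations, and Molino's theory applies to them.
By Theorem~\ref{t:example}, they may nevertheless be wildly embedded in
$X$.
\newline
(ii) The space $M(H)$ is transversely modeled on the left translations
of $G$, since $\Omega\times_HH=\Omega$. The compact group $K$ acts
freely on it on the right, with quotient $M(H/K)\cong Y$. This gives a
Molino space for every minimal equicontinuous compact foliated space of
class $C^1$. Such spaces were constructed in \cite{AM} under a
quasi-analyticity hypothesis, and in \cite{DHL} for totally disconnected
transversals. The general case was raised in \cite{AB}.
\newline
(iii) Sections~\ref{s:sheets}--\ref{s:linear} use no differentiability
of $X$. Some is needed in Theorems~\ref{t:main} and~\ref{t:minimal},
because a non-smoothable closed manifold is an equicontinuous foliated
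space with one leaf.
\end{rems}

Two questions are left open here. One is whether
Theorems~\ref{t:main} and~\ref{t:minimal} hold in class $C^0$ when the
leaves of the towers are only required to be topological manifolds. The
other is to find the least codimension in which a smooth equicontinuous
foliation can fail to be topologically Riemannian; by
Theorem~\ref{t:example}, it is at most five.

\end{document}
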